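\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{lemme}{Lemma}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{conj}{Conjecture}
\newtheorem{rqs}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bs}{\boldsymbol}

\title{On the natural boundary of Euler products over function fields.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjectures of Z. Rudnick and M. du Sautoy on Euler products over every global function field, and more generally over every smooth variety over a finite field. The result holds in any number of variables, with no non-degeneracy hypothesis, and includes the products whose zeros and poles do not approach the boundary. It follows from a theorem on non-uniform products whose coefficients are traces of Frobenius. As an application we determine the maximal domain of meromorphy of the global Igusa zeta function of every smooth scheme over an affine curve over a finite field.
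\end{abstract}

\tableofcontents

\section{Introduction.}

This paper is about the maximal domain of meromorphy of Euler products such as
$$
Z(s)=\prod_{x}h\left(|x|,|x|^{-s}\right),
$$
where $x$ runs over the primes of a global function field, or over the closed points of a variety over a finite field, and $|x|$ is the cardinality of the residue field. We allow several variables, and coefficients which depend on $x$.

Let $h\in\Z[X,Y]$ satisfy $h(X,0)=1$. A \emph{cyclotomic factor} is a polynomial $\Phi(X^bY^k)$, where $k\geq1$ and $\Phi$ is a cyclotomic polynomial normalized by $\Phi(0)=1$. For products over the rational primes, Z. Rudnick and M. du Sautoy made the following predictions (see \cite[1.4]{dSG}, \cite[1.11]{dSW}, \cite{BSP}, \cite{Del2}).

\begin{conj}\label{c1}
The product $\prod_p h(p,p^{-s})$ is meromorphic on $\C$ if and only if $h$ is a product of cyclotomic factors.
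\end{conj}

\begin{conj}\label{c2}
Suppose that $h\neq1$ has no cyclotomic factor. Let $\beta$ be the largest ratio $b/k$ among the non-constant monomials $X^bY^k$ of $h$. Then the line $\Re(s)=\beta$ is the natural boundary of the product.
\end{conj}

The case where $X$ does not occur is the theorem of Estermann \cite{Est}. Kurokawa \cite{Kur} and Moroz \cite{Mor} extended it to coefficients which are virtual characters. Bhowmik, Essouabri and Lichtin \cite{BEL} and Delabarre \cite{Del1} extended it to several variables.

When $X$ occurs, du Sautoy and Grunewald \cite{dSG} proved Conjecture \ref{c2} if the part of $h$ of slope $\beta$, which they call the ghost, is not cyclotomic. Further cases are in \cite[Chapter 5]{dSW}. Delabarre \cite{Del2} treated products in at least two variables under hypotheses of rank and non-degeneracy, and solved in this way a problem of Kurokawa and Ochiai \cite{KO} on a global zeta function of Igusa type.

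All these proofs exhibit zeros or poles which accumulate at the boundary. Bhowmik and Schlage-Puchta \cite{BSP} showed that this strategy cannot give Conjecture \ref{c2}. For some $h$ there is no such accumulation. For $h=1+Y+XY^2$, accumulation at a non-real point would contradict the Riemann hypothesis.

We prove both conjectures in full over function fields, by an argument which needs no accumulation. We also go beyond the uniform products of the conjectures. In counting problems the local factors usually involve numbers of points of varieties over the residue field, and these are not polynomials in $|x|$. The global Igusa zeta functions are a basic example. We therefore allow traces of Frobenius as coefficients. The conjectures over $\Q$ are not proved here; see Remark \ref{limits}.

\medskip
\textbf{Notation:}

Let $U$ be a smooth geometrically connected variety of dimension $d\geq1$ over a finite field $\F_q$ of characteristic $p$. The letter $x$ denotes a closed point of $U$, and $|x|=q^{\deg x}$. We write $\zeta_U(s)=\prod_x(1-|x|^{-s})^{-1}$. We fix a prime $\ell\neq p$ and an isomorphism $\overline{\Q}_\ell\simeq\C$, and $\Fr$ denotes geometric Frobenius.

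\begin{defi}
A \emph{trace function} is a function with values in a number field which has the form
$$
x\longmapsto\tr(\Fr_x\mid\mathcal F_1)-\tr(\Fr_x\mid\mathcal F_2),
$$
where $\mathcal F_1,\mathcal F_2$ are lisse $\overline{\Q}_\ell$-sheaves on $U$, pure of weight $0$.
\end{defi}

Trace functions form a ring. It contains $\Z$, the Artin characters (in particular $\xi^{\deg x}$ for a root of unity $\xi$), and the normalized Frobenius traces of any elliptic curve over $U$.

We consider
\begin{equation}\label{defZ}
h_x(X,Y)=1+\sum_{j=1}^r a_j(x)X^{b_j}Y^{k_j},\qquad Z(s)=\prod_x h_x\left(|x|,|x|^{-s}\right),
\end{equation}
where $r\geq1$, the $a_j$ are non-zero trace functions, and the pairs $(b_j,k_j)\in\Q\times\Z_{\geq1}$ are distinct. We put $\beta=\max_j b_j/k_j$.

\begin{defi}
The \emph{ghost} of $h$ is
$$
\widetilde h_x(y)=1+\sum_{j:\ b_j=\beta k_j}a_j(x)y^{k_j}.
$$
It is \emph{unitary} if no $\widetilde h_x$ vanishes in the disc $|y|<1$. It is \emph{finite} if only finitely many different polynomials $\widetilde h_x$ occur.
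\end{defi}

\begin{defi}
We call $h$ \emph{reduced} unless its ghost is unitary and $\widetilde h_x(X^\beta Y)$ divides $h_x(X,Y)$ for every $x$. Here $X$ is an indeterminate.
\end{defi}

If $h$ is not reduced, we can divide it by its ghost. By Lemma \ref{unitary} below, this lowers the degree in $Y$ and changes $Z$ by a rational function of $q^{-s}$. So it is enough to study reduced $h$.

\section{Statements of main results.}

We use the term \emph{natural boundary} in the strong sense: there is no meromorphic continuation to a neighbourhood of any point of the boundary.

\begin{theo}\label{t1}
The product (\ref{defZ}) continues meromorphically to $\Re(s)>\beta$. If $h$ is reduced, then $\Re(s)=\beta$ is its natural boundary in each of the following cases:
\begin{enumerate}
\item[(a)] the ghost is not unitary;
\item[(b)] the ghost is finite;
\item[(c)] infinitely many local factors have a zero in $\Re(s)>\beta$.
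\end{enumerate}
\end{theo}

In (a) and (b) the coefficients outside the ghost are arbitrary trace functions. If all the $a_j$ are virtual Artin characters, then (b) holds, and it still holds after division by ghosts. Every such product is therefore either rational in $q^{-s}$ or has a vertical line as natural boundary.

For $n=1$, the next theorem gives Conjectures \ref{c1} and \ref{c2} over $U$. For $n>1$, it gives the analogue of the main results of \cite{Del2} without the rank condition, the non-degeneracy condition or the hypothesis (H) of that paper. A cyclotomic factor now means $\Phi(X^b\mathbf Y^{\mathbf k})$ with $b\in\Z$ and $\mathbf k\in\Z_{\geq0}^n\setminus\{\mathbf 0\}$.

\begin{theo}\label{t2}
Let $n\geq1$ and
$$
h=1+\sum_{j=1}^r a_jX^{b_j}\mathbf Y^{\mathbf k_j}\in\Z[X^{\pm1},Y_1,\dots,Y_n],
$$
with $r\geq1$, distinct monomials, $a_j\neq0$ and $\mathbf k_j\neq\mathbf 0$. The product
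$$
Z(\mathbf s)=\prod_x h\left(|x|,|x|^{-s_1},\dots,|x|^{-s_n}\right)
$$
continues meromorphically to
$$
\mathbf W=\left\{\mathbf s\in\C^n:\ \mathbf k_j\cdot\Re(\mathbf s)>b_j\ \text{ for } j=1,\dots,r\right\}.
$$
If $h$ has no cyclotomic factor, then the whole of $\partial\mathbf W$ is a natural boundary. In general, $Z$ is meromorphic on $\C^n$ if and only if $h$ is a product of cyclotomic factors.
\end{theo}

For the application, let $U$ be an affine curve with coordinate ring $\mathcal O$. Let $S$ be a smooth separated $\mathcal O$-scheme of finite type and pure relative dimension $m$, and let $N_x$ be its number of points over the residue field of $x$. Its global Igusa zeta function is
$$
Z_S(s)=\sum_{\mathfrak a\neq0}\#S(\mathcal O/\mathfrak a)\ \big(\#\mathcal O/\mathfrak a\big)^{-s},
$$
where $\mathfrak a$ runs over the non-zero ideals. Sorting the Frobenius eigenvalues by weight gives trace functions $a_w$ on a dense open subset of $U$ such that
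\begin{equation}\label{weights}
N_x-|x|^m=\sum_{w}a_w(x)|x|^{w/2}.
\end{equation}

\begin{theo}\label{t3}
Suppose that, on a dense open subset of $U$, the function $N_x-|x|^m$ is zero or is, up to a constant sign, the Frobenius trace of a lisse sheaf of rank one. Then $Z_S$ is a rational function of $q^{-s}$.

In every other case, let $w$ be the largest weight with $a_w\neq0$. Then $Z_S$ is meromorphic in $\Re(s)>w/2$ and has the natural boundary $\Re(s)=w/2$.
\end{theo}

For example, $Z_S$ is rational for $S=\mathrm{SL}_2$. It has the natural boundary $\Re(s)=1$ for $S=\mathbb P^2$, and $\Re(s)=1/2$ for every elliptic curve over $\mathcal O$.

\begin{rqs}
The main case of Theorem \ref{t1} is that of a finite unitary ghost. The zeros of the local factors of degree $n$ then gather in small clusters around roots of unity. We approach one cluster at a distance comparable to its size, and let $n$ tend to infinity. If $Z$ could be continued, the limit distribution of the rescaled clusters would have a polynomial Laplace transform. This is impossible for a positive measure in a half-plane, unless the measure is concentrated at the origin.
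\end{rqs}

\begin{rqs}\label{limits}
Theorem \ref{t1} leaves aside one class of non-uniform products: those whose ghost is unitary but not finite, and for which almost all local factors are zero-free in $\Re(s)>\beta$. This causes no exception in Theorems \ref{t2} and \ref{t3}. The proofs use the fact that all points of a given degree have the same norm, and they do not carry over to number fields.
\end{rqs}

\section{Proof of Theorem \ref{t1}.}

\subsection{Meromorphic continuation of $Z(s)$.}

Let $\mathcal F$ be the semisimplification of the direct sum of the sheaves which define the $a_j$. Let $G\supset G'$ be its arithmetic and geometric monodromy groups, viewed as complex algebraic groups. Both are reductive, and $G'$ is normal in $G$. Choose a maximal compact subgroup $K$ of $G$. Then $K'=K\cap G'$ is maximal compact in $G'$. Haar measures have mass $1$.

By purity, the semisimple part of $\Fr_x$ is conjugate to an element $g_x\in K$. Every representation $V$ of $K$ defines a lisse sheaf which is pure of weight $0$. We write $V$ also for this sheaf and for the character. In this way $a_j$ becomes an element of the ring $R(K)$ of virtual characters, with $a_j(x)=a_j(g_x)$. For a continuous class function $f$ on $K$, put
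$$
\Sigma_nf=n\sum_{\deg x=n}f(g_x),\qquad T_nf=\sum_{\deg x\,\mid\, n}(\deg x)\,f\big(g_x^{n/\deg x}\big).
$$
Both are $O(q^{dn}\|f\|_\infty)$.

\begin{prop}\label{weil}
Let $V$ be a representation of $K$ and $H^i=H^i_c(U_{\overline{\F}_q},V)$, for $0\leq i\leq 2d$.
\begin{enumerate}
\item We have $T_nV=\sum_i(-1)^i\tr(\Fr^n\mid H^i)$, and hence
$$
L(z,V):=\prod_x\det\big(1-z^{\deg x}g_x\mid V\big)^{-1}=\prod_i\det(1-z\Fr\mid H^i)^{(-1)^{i+1}}.
$$
\item Each eigenvalue of $\Fr$ on $H^i$ has modulus $q^{w/2}$ for an integer $w\leq i$. The space $H^{2d}=V_{G'}(-d)$ has dimension $\int_{K'}V$, and its eigenvalues have modulus $q^d$.
\item We have $\sum_i\dim H^i\leq C\dim V$, with $C$ independent of $V$.
\end{enumerate}
\end{prop}

\begin{proof}
The first statement is Grothendieck's trace formula. The second is \cite[3.3.1]{Weil} together with Poincar\'e duality. For the third we recall the argument of \cite[\S9.2]{KS}. Choose a finite Galois \'etale cover $U'$ of $U_{\overline{\F}_q}$ on which $\mathcal F$, and hence every $V$, has pro-$\ell$ monodromy. On $U'$ the reduction of a lattice in $V$ is a successive extension of constant sheaves. Therefore
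$\dim H^i\leq\dim H^i_c(U',V)\leq\dim V\cdot\dim H^i_c(U',\F_\ell)$.
\end{proof}

Determinants and $L$-functions are extended multiplicatively to $R(K)$. The next lemma is a form of Deligne's equidistribution theorem.

\begin{lemme}\label{equi}
For every continuous class function $f$, the sequence $q^{-dn}\Sigma_nf$ tends to $\int_Kf$ in the sense of Ces\`aro. In particular, for each $n_0$, the conjugates of the $g_x$ with $\deg x\geq n_0$ are dense in $K$.
\end{lemme}

\begin{proof}
By the Peter--Weyl theorem we may take $f=V$ irreducible. Then
$$
q^{-dn}\Sigma_nV=\tr(\Fr^n\mid V_{G'})+O(q^{-n/2}).
$$
If $V_{G'}\neq0$, then $G'$ acts trivially on $V$. In that case $V(g_x)=\xi^{\deg x}$ with $|\xi|=1$, and $\xi=1$ only if $V$ is trivial. The result follows.
\end{proof}

Choose an even integer $e>0$ such that all the $e(\beta k_j-b_j)$ are integers. Put
$$
\varrho=q^{-1/e},\qquad z=q^{\beta-s},\qquad F(g;u,y)=1+\sum_j a_j(g)\,u^{e(\beta k_j-b_j)}y^{k_j}.
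$$
From now on we regard $Z$ as a function of $z$:
$$
Z(z)=\prod_xF_x(z),\qquad F_x(z)=F\big(g_x;\varrho^{\deg x},z^{\deg x}\big).
$$
The half-plane $\Re(s)>\beta$ corresponds to the unit disc, and the ghost is $F(g;0,y)$. With $D=\max k_j$, write
$$
F(g;u,y)=\prod_{i=1}^D\big(1-\alpha_i(g,u)y\big),\qquad P_k(g,u)=\sum_{i=1}^D\alpha_i(g,u)^k=\sum_{j\geq0}P_{k,j}(g)u^j.
$$
Some $\alpha_i$ may be zero. The multiset of the $\alpha_i$ depends continuously on $(g,u)$.

The continuation is obtained by the factorization method of \cite{Est,Kur,Mor}.

\begin{prop}\label{cont}
There are $V_{k,j}\in R(K)$, almost all zero for each fixed $k$, such that
\begin{equation}\label{expansion}
F(g;u,y)=\prod_{k\geq1}\prod_{j\geq0}\det\big(1-u^jy^kg\mid V_{k,j}\big)
\end{equation}
as power series in $y$. They satisfy
\begin{equation}\label{moebius}
kV_{k,j}(g)=\sum_{m\,\mid\,\gcd(k,j)}\mu(m)P_{k/m,\,j/m}(g^m).
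\end{equation}
The function $Z$ is meromorphic in $|z|<1$, and its divisor there is the locally finite sum
\begin{equation}\label{divisor}
\operatorname{div}Z=\sum_x\operatorname{div}F_x-\sum_{k,j}\operatorname{div}L(\varrho^jz^k,V_{k,j}).
\end{equation}
\end{prop}

\begin{proof}
Since $\det(1-tg\mid V)=1-tV(g)+\cdots$ lies in $R(K)[[t]]$, the $V_{k,j}$ are determined by induction on $k$. Taking logarithms and applying M\"obius inversion gives (\ref{moebius}).

Let $F^{[M]}$ be the quotient of $F$ by the factors of (\ref{expansion}) with $k\leq M$. For $|u|\leq1$ it is holomorphic in $|y|<1$ and has the same zeros there as $F$. For $|y|\leq1/2$ it is $1+O_M(|y|^{M+1})$, uniformly in $g$ and $u$. Hence the last product in
$$
Z(z)=\prod_{k\leq M}\prod_jL(\varrho^jz^k,V_{k,j})^{-1}\ \prod_xF^{[M]}\big(g_x;\varrho^{\deg x},z^{\deg x}\big)
$$
converges normally for $|z|^{M+1}<q^{-d}$. By Proposition \ref{weil}, the $L$-factors with $k>M$ have no zero or pole in this disc. We conclude by letting $M$ tend to infinity.
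\end{proof}

The following is a form of Kurokawa's criterion \cite{Kur}.

\begin{lemme}\label{unitary}
If the ghost is unitary, then $V_{k,0}=0$ for large $k$. In particular its Euler product is rational in $z$. Moreover its leading coefficient and all its roots have modulus $1$, for every $g\in K$.
\end{lemme}

\begin{proof}
By Lemma \ref{equi}, we have $|\alpha_i(g,0)|\leq1$ on $K$. So (\ref{moebius}) gives $\|V_{k,0}\|_\infty\to0$. A non-zero virtual character has $L^2$-norm at least $1$, which proves the first assertion. The leading coefficient is a non-zero virtual character bounded by $1$. By the same remark it has modulus $1$ everywhere, and then so do the roots.
\end{proof}

\subsection{Determination of the natural boundary of $Z(s)$.}

\emph{In the rest of this section we assume that $Z$ continues meromorphically to a neighbourhood of a point of the unit circle.} We derive a contradiction in each of the cases (a), (b), (c).

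The first step controls the cancellations in (\ref{divisor}). The use of algebraic degrees is borrowed from \cite[\S4]{BSP}.

\begin{lemme}\label{rotation}
The function $Z$ has only finitely many zeros and poles in $|z|<1$. Moreover there is a finite set $\Lambda\subset(1,\infty)$ such that, whenever $n=\deg x$ is large,
$$
|\alpha_i(g_x,\varrho^n)|\in[0,1]\cup\Lambda\qquad(1\leq i\leq D).
$$
\end{lemme}

\begin{proof}
By our assumption, $Z$ has no zero or pole in some sector
$$
\Omega=\{z:\ r_0<|z|<1,\ \theta_1<\arg z<\theta_2\}.
$$
The coefficients of all the $F_x$ lie in one number field. So the numbers $|\alpha_i(g_x,\varrho^{\deg x})|$ are algebraic of bounded degree. If $a/b$ is in lowest terms, then $p^{a/b}$ has degree $b$. Hence there is an integer $B\geq1$ such that those of these numbers which lie in $\varrho^{\Q}$ lie in $\varrho^{\Z/B}$.

Consider a circle $|z|=\varrho^a$, with $a>0$ small.

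Suppose that $a$ is rational. If a local factor of degree $m$ vanishes on this circle, then $Bam\in\Z$. If $L(\varrho^jz^m,V_{m,j})$ has a zero or a pole on it, then $am\in\Z$ by Proposition \ref{weil}. In both cases the factor is a function of $z^m$, and $m$ is a multiple of the denominator $m_0$ of $Ba$. So the part of $\operatorname{div}Z$ on this circle is invariant under rotation by $2\pi/m_0$. It vanishes in $\Omega$, and $m_0\geq1/(Ba)$ is large. Hence it is zero.

Suppose that $a$ is irrational. Only local factors can contribute on the circle, so nothing cancels. A local factor vanishing on it has large degree, because the factors of bounded degree have finitely many zeros altogether. Such a factor would have a zero in $\Omega$. So there is none.

This proves the first assertion. The numbers $\alpha=\alpha_i(g_x,\varrho^n)$ are bounded, say by $C$. If $|\alpha|>1$ and $n$ is large, then $F_x$ vanishes on the circle $|z|=|\alpha|^{-1/n}$, whose radius is close to $1$. By the irrational case $|\alpha|\in\varrho^\Q$. So we can take $\Lambda=\varrho^{\Z/B}\cap(1,C]$.
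\end{proof}

\begin{lemme}\label{ghost}
The ghost is unitary.
\end{lemme}

\begin{proof}
Suppose that $A=\max_{g,i}|\alpha_i(g,0)|>1$. By Lemmas \ref{equi} and \ref{rotation}, every $|\alpha_i(g,0)|$ lies in $[0,1]\cup\Lambda$, and $A$ is an isolated point of this set. Thus
$$
c(g)=\#\{i:\ |\alpha_i(g,0)|=A\}
$$
is a continuous class function with $\int_Kc>0$. If $n=\deg x$ is large, exactly $c(g_x)$ of the $\alpha_i(g_x,\varrho^n)$ have modulus $A$. We compute the degree of the divisor (\ref{divisor}) on the circle $|z|=A^{-1/n}$. The local factors contribute at least $\Sigma_nc$.

To treat the $L$-factors, embed $K$ in a unitary group. By (\ref{moebius}), $V_{k,j}$ is a polynomial of degree $O(k)$ in the matrix entries and their conjugates. The space of such functions has dimension at most polynomial in $k$. It is stable under left and right translations, so it contains all matrix coefficients of each irreducible $\pi$ occurring in $V_{k,j}=\sum m_\pi\pi$. By the Cauchy--Schwarz inequality,
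$$
\sum_\pi|m_\pi|\dim\pi\leq\|V_{k,j}\|_2\Big(\sum_{m_\pi\neq0}(\dim\pi)^2\Big)^{1/2}\ll k^{C}\|V_{k,j}\|_\infty
$$
for a constant $C$. Cauchy's inequality on a small circle in $u$, together with (\ref{moebius}), gives $\|V_{k,j}\|_\infty\ll_{j,\delta}(A+\delta)^k$ for every $\delta>0$. By Proposition \ref{weil}, the number of zeros and poles of $L(\varrho^jz^k,V_{k,j})$ is therefore $O_{j,\delta}((A+\delta)^k)$ for every $\delta>0$.

An eigenvalue of weight $w$ of this factor contributes on our circle only if
$$
A^k=\big(q^{w/2}\varrho^j\big)^n.
$$
This confines $(w,j)$ to a finite set, and then determines $k=O(n)$. If $(w,j)\neq(2d,0)$, then $A^k\leq(q^d\varrho)^n$, so the contribution is $o(q^{dn})$.

The pair $(2d,0)$ contributes only when $A^k=q^{dn}$. The solutions of this equation are the multiples $(k,n)=(mk_1,mn_1)$ of one of them. The contribution is
$$
k\int_{K'}V_{k,0}=\int_{K'}P_k(g,0)\,dg+O(kA^{k/2})
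=q^{dn}\left(\int_{K'}\sum_i\Big(\frac{\alpha_i(g,0)}{A}\Big)^{mk_1}dg+o(1)\right).
$$
For $|\gamma|\leq1$, the Ces\`aro limit of $\gamma^m$ is $0$ or $1$. So the last integral has a non-negative Ces\`aro limit in $m$.

Now divide the total degree on the circle by $q^{dn}$ and take Ces\`aro means in $n$. By Lemma \ref{equi} their lower limit is at least $\int_Kc>0$. But by Lemma \ref{rotation} the degree is zero for all large $n$.
\end{proof}

This settles case (a). We now have $|\alpha_i(g_x,\varrho^n)|\leq1+o(1)$, so Lemma \ref{rotation} provides an integer $n_0$ such that
\begin{equation}\label{inside}
|\alpha_i(g_x,\varrho^n)|\leq1\qquad\text{for } n=\deg x\geq n_0.
\end{equation}
This settles case (c).

\medskip
\emph{It remains to treat case (b). So we suppose that $h$ is reduced and that its ghost is finite and unitary.} We enlarge $n_0$ when necessary.

\medskip
By Lemma \ref{equi} the ghost takes finitely many values on $K$, so it is constant on each connected component. By (\ref{moebius}) the $V_{k,0}$ are then virtual characters of the finite group of components. By Lemma \ref{unitary} and (\ref{expansion}), there is an integer $Q$ such that every non-zero $\alpha_i(g,0)$ is a $Q$-th root of unity. The letter $\omega$ will run over the $Q$-th roots of unity.

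For small $|u|$, the $\alpha_i(g,u)$ split into separate clusters, uniformly in $g$. Those near $\omega$ are written $\omega\exp(\lambda)$, where $\lambda$ runs over a multiset $\mathcal L_\omega(g,u)$ of small numbers, possibly empty. Those near $0$ are $O(|u|^{1/D})$, and we write $\sigma_k(g,u)$ for the sum of their $k$-th powers. Put
$$
p_{\omega,a}(g,u)=\sum_{\lambda\in\mathcal L_\omega(g,u)}\lambda^a\qquad(a\geq1).
$$
Then
\begin{equation}\label{clusters}
P_k(g,u)-P_k(g,0)=\sum_\omega\omega^k\sum_{\lambda\in\mathcal L_\omega(g,u)}\big(\exp(k\lambda)-1\big)+\sigma_k(g,u).
\end{equation}

Call a function \emph{admissible} if it is a series $\sum_{j\geq1}f_j(g)u^j$, normally convergent for $g\in K$ and small $|u|$, in which each $f_j$ is a finite complex linear combination of characters. The $p_{\omega,a}$ are admissible. Indeed
$$
p_{\omega,a}(g,u)=\frac1{2\pi i}\oint\big(-\log(\omega y)\big)^a\,\frac{\partial_yF(g;u,y)}{F(g;u,y)}\,dy
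$$
on a small fixed circle around $\omega^{-1}$. So their Taylor coefficients in $u$ are polynomials in the $a_j(g)$ whose coefficients are locally constant class functions. By (\ref{clusters}) the $\sigma_k$ are admissible too.

If the $p_{\omega,a}$ with $a\leq D$ all vanished identically, then every $\lambda$ would be zero and $F(g;0,y)$ would divide $F(g;u,y)$. Since $h$ is reduced, we can therefore define the positive numbers
$$
\nu=\min_{\omega,\ 1\leq a\leq D}\frac{\operatorname{ord}_up_{\omega,a}}{a},\qquad\kappa=\frac{ed}{\nu},\qquad\eps_n=\varrho^{n\nu}.
$$
Here $\operatorname{ord}_u$ is the index of the first Taylor coefficient which is not identically zero on $K$. Note that $q^{dn}=\eps_n^{-\kappa}$. By Newton's identities, the $a$-th elementary symmetric function of $\mathcal L_\omega(g,u)$ is $O(|u|^{a\nu})$. Hence $\lambda=O(|u|^\nu)$, uniformly in $g$.

For $n\geq n_0$ we record the rescaled clusters in the positive measure
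$$
\mm_{n,\omega}=\frac n{q^{dn}}\sum_{\deg x=n}\ \sum_{\lambda\in\mathcal L_\omega(g_x,\varrho^n)}\delta_{\lambda/\eps_n}.
$$
These measures have bounded mass. By (\ref{inside}) they are supported in a fixed compact subset of the half-plane $\{c\in\C:\Re(c)\leq0\}$.

\begin{lemme}\label{limit}
There are $\omega_0$ and an infinite set $\mathcal N$ of integers such that $\mm_{n,\omega_0}$ converges weakly, for $n\in\mathcal N$, to a measure $\mm$ which is not concentrated at $0$.
\end{lemme}

\begin{proof}
Take $(\omega_0,a)$ attaining the minimum which defines $\nu$. Then $p_{\omega_0,a}=f(g)u^{a\nu}+O(|u|^{a\nu+1})$ with $f\neq0$, and
$$
\int|c|^a\,d\mm_{n,\omega_0}(c)\geq q^{-dn}\Sigma_n|f|+o(1).
$$
By Lemma \ref{equi} the right side has a positive upper limit. We conclude by weak compactness.
\end{proof}

\begin{lemme}\label{expsum}
If $f$ is admissible, there are finitely many complex numbers $\eta$ with $|\eta|>1$, and constants $c_\eta$, such that for large $n$
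$$
\Sigma_nf(\cdot,\varrho^n)=\sum_\eta c_\eta\eta^n+O(1).
$$
\end{lemme}

\begin{proof}
The terms $f_ju^j$ with $j\geq ed$ contribute $O(1)$ in total. So we may suppose that $f=Vu^j$, where $V$ is a character and $j\geq1$. Let $\psi^mV$ be the virtual character $g\mapsto V(g^m)$. M\"obius inversion gives
$$
\varrho^{nj}\,\Sigma_nV=\varrho^{nj}\sum_{m\mid n}\mu(m)\,T_{n/m}(\psi^mV).
$$
The terms with $m>2ed$ contribute $O(n\varrho^{n/2})$. To each of the others we apply the trace formula and the identity
$$
\mathbf 1_{m\mid n}\,\gamma^{n/m}=\frac1m\sum_{\xi^m=\gamma}\xi^n.
$$
This gives a finite sum of exponentials in $n$. Those whose base has modulus at most $1$ are bounded.
\end{proof}

Let $J\geq0$ be the largest integer strictly less than $\kappa$, and put
$$
E(w)=\exp(w)-\sum_{a=0}^J\frac{w^a}{a!}.
$$
For $\Re(w)\leq0$ we have both $E(w)\ll|w|^J$ and $E(w)\ll|w|^{J+1}$. Define
$$
\mathcal G(z)=\sum_{n\geq n_0}\sum_\omega\mathcal G_{n,\omega}(z),\qquad
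\mathcal G_{n,\omega}(z)=\eps_n^{-\kappa}\int\sum_{k\geq1}E(k\eps_nc)\,(\omega z^n)^k\,d\mm_{n,\omega}(c).
$$
Since $J+1\geq\kappa$, this series converges normally in $|z|<1$. We estimate $\mathcal G$ near the unit circle in two ways.

\begin{lemme}\label{upper}
There is an arc $I$ of the unit circle such that, uniformly for $\zeta\in I$ and small $t>0$,
$$
\mathcal G\big(\zeta\exp(-t)\big)\ll t^{-J-1}\log(1/t).
$$
\end{lemme}

\begin{proof}
Put
$$
Z_*(z)=\prod_{\deg x\geq n_0}\frac{F_x(z)}{F(g_x;0,z^{\deg x})}.
$$
By Lemma \ref{unitary}, it differs from $Z$ by a rational factor. By (\ref{clusters}), for small $|z|$,
$$
-z\frac{Z_*'}{Z_*}(z)=\mathcal G(z)+\sum_{n\geq n_0}\sum_{k\geq1}z^{nk}\,\Sigma_nf_k(\cdot,\varrho^n),
\qquad f_k=\sigma_k+\sum_\omega\sum_{a=1}^J\omega^k\frac{k^a}{a!}\,p_{\omega,a}.
$$
For $n\geq n_0$, the $\alpha_i(g,\varrho^n)$ near $0$ have modulus at most $\varrho^{n/(2D)}$. So $\Sigma_n\sigma_k(\cdot,\varrho^n)=O(1)$, uniformly for $k\geq2Ded$. Apply Lemma \ref{expsum} to the finitely many other $\sigma_k$ and to the $p_{\omega,a}$ with $a\leq J$. We obtain
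$$
\Sigma_nf_k(\cdot,\varrho^n)=\sum_\eta c_\eta(k)\eta^n+O(k^J),\qquad c_\eta(k)=O(k^J),
$$
where $\eta$ runs over a finite set independent of $k$, and $|\eta|>1$. Consequently, in the whole unit disc,
$$
-z\frac{Z_*'}{Z_*}=\mathcal G+\mathcal G_1+\mathcal G_2,\qquad
\mathcal G_1(z)=\sum_{k\geq1}\sum_\eta c_\eta(k)\frac{\eta z^k}{1-\eta z^k},\qquad
\mathcal G_2(z)=\sum_{n,k\geq1}O(k^J)z^{nk}.
$$
For $|z|=\exp(-t)$ we have
$$
\mathcal G_2(z)\ll\sum_{k\geq1}\frac{k^J}{\exp(kt)-1}\ll t^{-J-1}\log(1/t).
$$

We claim that $\mathcal G_1$ is rational. It is meromorphic in the disc, and by Lemma \ref{rotation} it has only finitely many poles there. Group its terms according to the value of $|\eta|^{-1/k}$. Each group is a rational function which vanishes at $0$, is bounded at infinity, and has all its poles on the circle of that radius. All but finitely many groups thus have no pole, and so they are zero. This proves the claim.

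It now suffices to choose a closed arc $I$ near which $\mathcal G_1$ and the continuation of $Z_*'/Z_*$ are holomorphic.
\end{proof}

For large $n\in\mathcal N$ we choose $\zeta_n\in I$ such that
\begin{equation}\label{choice}
\omega_0\zeta_n^{\,n}=1\qquad\text{and}\qquad\zeta_n^{\,Q}\text{ has order at least }n^{1/3}.
\end{equation}
This is possible. The equation has $\gg n$ solutions in $I$, while at most $Qn^{2/3}$ roots of unity violate the second condition.

\begin{lemme}\label{blowup}
There are complex numbers $\gamma_n$, equal to $0$ if $\kappa\notin\Z$, with the following property. Fix $v>0$ and put $t=v\eps_n/n$ and $z_n=\zeta_n\exp(-t)$. Then, as $n\to\infty$ in $\mathcal N$,
$$
\eps_n^{\kappa+1}\mathcal G(z_n)=\int_0^\infty\left(\int E(\tau c)\,d\mm(c)\right)\exp(-v\tau)\,d\tau+\frac{\gamma_n}{v^{\kappa+1}}+o(1).
$$
The numbers $\gamma_n$ do not depend on $v$.
\end{lemme}

\begin{proof}
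We divide the terms $\eps_n^{\kappa+1}\mathcal G_{m,\omega}(z_n)$ into four classes. Implied constants may depend on $v$. We use the bound $\sum_{k\geq1}k^a\exp(-k\tau)\ll_a\tau^{-a-1}$, valid for integers $a\geq0$ and all $\tau>0$.

\medskip
\emph{1. The terms with $m\leq n-n^{1/3}$.} From $E(w)\ll|w|^J$ we get
$$
\eps_n^{\kappa+1}\mathcal G_{m,\omega}(z_n)\ll\eps_n^{\kappa+1}\eps_m^{J-\kappa}(mt)^{-J-1}\ll n^{J+1}(\eps_n/\eps_m)^{\kappa-J}.
$$
Since $\kappa>J$ and $\eps_n/\eps_m=\varrho^{(n-m)\nu}$, their sum tends to $0$.

\medskip
\emph{2. The terms with $m>n-n^{1/3}$ and $\omega\zeta_n^{\,m}\neq1$.} Put $y=\omega z_n^m$ and $\phi(y)=y/(1-y)$. For $\Re(\lambda)\leq0$, the sum $\sum_kE(k\lambda)y^k$ is the difference between $\phi(y\exp\lambda)$ and its Taylor polynomial of degree $J$ at $\lambda=0$.

The root of unity $\omega\zeta_n^{\,m}$ has order dividing $Qn$, so its distance from $1$ is $\gg1/n$. On the other hand $\lambda=\eps_mc$ is exponentially small in $n$. Thus $|1-y\exp\lambda'|\gg1/n$ for $\lambda'$ on the segment $[0,\lambda]$. Since $(y\partial_y)^{J+1}\phi(y)\ll|y|\,|1-y|^{-J-2}$ in the disc, Taylor's formula gives
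$$
\mathcal G_{m,\omega}(z_n)\ll\eps_m^{J+1-\kappa}n^{J+2}\exp(-mt)\ll n^{J+2}\exp(-mt).
$$
The total contribution is $\ll\eps_n^{\kappa+1}n^{J+2}/t\ll n^{J+3}\eps_n^\kappa$, which tends to $0$.

\medskip
In the remaining terms $m>n-n^{1/3}$ and $\omega\zeta_n^{\,m}=1$. The order of $\zeta_n^{\,Q}$ then divides both $m$ and $n$. By (\ref{choice}), either $m\geq n+n^{1/3}$ or $(m,\omega)=(n,\omega_0)$.

\medskip
\emph{3. The terms with $m\geq n+n^{1/3}$ and $\omega\zeta_n^{\,m}=1$.} Let $J'$ be the least integer strictly greater than $\kappa$. For $\Re(w)\leq0$,
$$
E(w)=\begin{cases}O(|w|^{J'})&\text{if }\kappa\notin\Z,\\ w^\kappa/\kappa!+O(|w|^{J'})&\text{if }\kappa\in\Z.\end{cases}
$$
Since $mt\geq v\eps_n$, the error term contributes
$$
\ll\sum_m\eps_n^{\kappa+1}\eps_m^{J'-\kappa}(mt)^{-J'-1}\ll\sum_{m\geq n+n^{1/3}}(\eps_m/\eps_n)^{J'-\kappa}=o(1).
$$
If $\kappa$ is an integer, then $\kappa\geq1$ and
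$$
\frac1{\kappa!}\sum_{k\geq1}k^\kappa\exp(-k\tau)=\tau^{-\kappa-1}+O\big(\min(1,\tau^{-2})\big)\qquad(\tau>0).
$$
So the term $w^\kappa/\kappa!$ contributes $\gamma_nv^{-\kappa-1}+O(\eps_n^{\kappa+1}/t)$, where
$$
\gamma_n=\sum_{\substack{m\geq n+n^{1/3}\\ \omega\zeta_n^{\,m}=1}}\Big(\frac nm\Big)^{\kappa+1}\int c^\kappa\,d\mm_{m,\omega}(c).
$$
This series converges absolutely and does not involve $v$. Also $\eps_n^{\kappa+1}/t\to0$.

\medskip
\emph{4. The term $(n,\omega_0)$.} It equals
$$
\int\eps_n\sum_{k\geq1}E(k\eps_nc)\exp(-vk\eps_n)\,d\mm_{n,\omega_0}(c).
$$
The integrand is a Riemann sum. It converges to $\int_0^\infty E(\tau c)\exp(-v\tau)\,d\tau$, uniformly on compact subsets of $\Re(c)\leq0$. Lemma \ref{limit} and Fubini's theorem complete the proof.
\end{proof}

We can now finish. With the notation of Lemma \ref{blowup}, Lemma \ref{upper} gives
$$
\eps_n^{\kappa+1}\mathcal G(z_n)\ll n^{J+2}\eps_n^{\kappa-J}\longrightarrow0.
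$$
Taking $v=1$, we see that $\gamma_n$ has a limit $\gamma$. Then, for every $v>0$,
$$
\int_0^\infty\left(\int E(\tau c)\,d\mm(c)\right)\exp(-v\tau)\,d\tau=-\frac{\gamma}{v^{\kappa+1}}.
$$
By uniqueness of the Laplace transform, the inner integral is $0$ if $\kappa\notin\Z$, and it is $-\gamma\tau^\kappa/\kappa!$ if $\kappa\in\Z$. In both cases
$$
\tau\longmapsto\int\exp(\tau c)\,d\mm(c)
$$
is a polynomial on $[0,\infty)$. It is bounded, because $\Re(c)\leq0$ on the support of $\mm$. So it is constant, and
$$
\int\big(1-\Re\exp(\tau c)\big)\,d\mm(c)=0\qquad\text{for all }\tau\geq0.
$$
The integrand is continuous and non-negative. Hence every $c$ in the support of $\mm$ satisfies $\exp(\tau c)=1$ for all $\tau\geq0$, which means that $c=0$. This contradicts Lemma \ref{limit}, and Theorem \ref{t1} is proved.\hfill$\Box$

\section{Proof of Theorem \ref{t2}.}

The continuation is classical (compare \cite{BEL,Del1}). In independent variables $T_1,\dots,T_r$, for each $M$ there are integers $\gamma(\mathbf m)$ such that
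$$
1+\sum_ja_jT_j=R_M(\mathbf T)\prod_{1\leq\|\mathbf m\|\leq M}(1-\mathbf T^{\mathbf m})^{\gamma(\mathbf m)}.
$$
Here $\|\mathbf m\|$ is the sum of the coordinates of $\mathbf m\in\Z_{\geq0}^r$. The function $R_M$ is holomorphic in the unit polydisc, and $R_M-1$ vanishes to order at least $M+1$ at the origin. Substitute $T_j=|x|^{b_j-\mathbf k_j\cdot\mathbf s}$. Then $Z$ becomes a finite product of integer powers of functions $\zeta_U(\mathbf k\cdot\mathbf s-b)$, times a product which converges normally where all $\mathbf k_j\cdot\Re(\mathbf s)-b_j$ exceed $d/(M+1)$. So $Z$ is meromorphic on $\mathbf W$.

Suppose that $h$ has no cyclotomic factor, and that $Z$ continues to a ball centred on $\partial\mathbf W$. Following the method of \cite{Del1,Del2}, we restrict $Z$ to a complex line through a generic boundary point.

The points whose real part lies in the relative interior of a facet of the polyhedron $\Re(\overline{\mathbf W})$ are dense in $\partial\mathbf W$. A polar set contains no open piece of a real hypersurface. So we may suppose that the centre of the ball is such a point, and that $Z$ is holomorphic in the ball.

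The facet spans a hyperplane $\mathbf k\cdot\bs\sigma=b$, where $(b,\mathbf k)$ is a primitive integer vector and some $(b_j,\mathbf k_j)$ is a positive multiple of it. Put $T=X^b\mathbf Y^{\mathbf k}$. Collecting the monomials of $h$ which differ by a power of $T$, we write
$$
h=h_0(T)+\sum_{i\geq1}X^{b_i'}\mathbf Y^{\mathbf k_i'}h_i(T),\qquad h_i\in\Z[T],
$$
where $h_0$ is non-constant, $h_0(0)=1$ and $h_i(0)\neq0$. Put $l_0=0$ and $l_i(\bs\sigma)=\mathbf k_i'\cdot\bs\sigma-b_i'$. These affine forms are non-negative on the facet. Their restrictions to the hyperplane are pairwise distinct, because $(b,\mathbf k)$ is primitive.

We can therefore choose a point $\mathbf s^0$ in the ball such that:
\begin{enumerate}
\item its real part $\bs\sigma^0$ is rational and lies in the facet;
\item the numbers $l_i(\bs\sigma^0)$, $i\geq0$, are pairwise distinct;
\item its imaginary part lies in $\frac{2\pi}{\log q}\Q^n$.
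\end{enumerate}
The function $s\mapsto Z(\mathbf s^0+s(1,\dots,1))$ is the product (\ref{defZ}) attached to
$$
h^*_x(X,Y)=1+\sum_ja_j\,\xi_j^{\deg x}\,X^{b_j-\mathbf k_j\cdot\bs\sigma^0}\,Y^{\|\mathbf k_j\|},
$$
where the $\xi_j$ are roots of unity. By the second condition the monomials remain distinct. We have $\beta=0$, and the ghost is $h_0(\xi^{\deg x}y^{\|\mathbf k\|})$ for a root of unity $\xi$. This ghost is finite.

Let us check that $h^*$ is reduced. If it is not, then $h_0$ has no root in the open unit disc. By Kronecker's theorem $h_0$ is then divisible by a cyclotomic polynomial $\Phi$. Choose $x$ whose degree is a multiple of the orders of $\xi$ and of all the $\xi_j$. Then $h_0(Y^{\|\mathbf k\|})$ divides
$$
\sum_{i\geq1}X^{-l_i(\bs\sigma^0)}\,Y^{\|\mathbf k_i'\|}\,h_i\big(Y^{\|\mathbf k\|}\big).
$$
The powers of $X$ are distinct, so every $h_i$ vanishes at the roots of $\Phi$. Thus $\Phi(T)$ divides $h$, contrary to the hypothesis.

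By Theorem \ref{t1}(b), the restricted function has no continuation to a neighbourhood of $s=0$. This contradicts the holomorphy of $Z$ in the ball. Hence $\partial\mathbf W$ is a natural boundary.

Finally, the Euler product of a cyclotomic factor is a finite product of integer powers of functions $\zeta_U(\mathbf k\cdot\mathbf s-b)$, so it is meromorphic on $\C^n$. Remove all the cyclotomic factors from $h$. If the remaining polynomial is $1$, then $Z$ is meromorphic on $\C^n$. Otherwise $Z$ has a natural boundary by the above.\hfill$\Box$

\section{Proof of Theorem \ref{t3}.}

By Hensel's lemma, $S$ has $N_x|x|^{m(k-1)}$ points modulo the $k$-th power of the prime $x$, for $k\geq1$. The Chinese remainder theorem then gives
$$
Z_S(s)=\prod_x\left(1+\frac{N_x|x|^{-s}}{1-|x|^{m-s}}\right)=\zeta_U(s-m)\prod_x\Big(1+(N_x-|x|^m)|x|^{-s}\Big).
$$
Removing finitely many points of $U$ changes this by a rational function of $q^{-s}$, so we may shrink $U$.

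The higher direct images with compact support of $\overline\Q_\ell$ under $S\to U$ are constructible, and they are mixed with integer weights by \cite[3.3.1]{Weil}. After shrinking $U$, they are successive extensions of pure lisse sheaves. The trace formula now yields (\ref{weights}), where $a_w$ is a virtual trace of lisse sheaves of weight $0$.

The number $a_w(x)|x|^{w/2}$ is the signed sum of the reciprocal zeros and poles of weight $w$ of a rational function over $\Q$, namely the zeta function of the fibre $S_x$ divided by that of affine $m$-space. Weights are invariant under Galois conjugation, so this number is rational. Hence $a_w$ takes values in $\Q(\sqrt q)$ and is a trace function.

Suppose that $N_x-|x|^m$ is $0$ or $\pm\chi(x)$, with $\chi$ of rank one. Since $1+\chi Y=(1-\chi^2Y^2)/(1-\chi Y)$, the function $Z_S$ is a finite product of $L$-functions and their inverses. So it is rational.

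Otherwise we apply Theorem \ref{t1} to
$$
h_x(X,Y)=1+\sum_{w'\leq w}a_{w'}(x)X^{w'/2}Y.
$$
Here $\beta=w/2$ and the ghost is $1+a_w(x)y$. If the ghost is not unitary, then $h$ is reduced and case (a) applies.

If the ghost is unitary, then $|a_w|=1$ on $K$ by Lemma \ref{unitary}. A virtual character of $L^2$-norm $1$ is irreducible up to sign, and here its dimension is $|a_w(1)|=1$. So $a_w=\pm\chi$ with $\chi$ of rank one. Since we are not in the rational case, some $a_{w'}$ with $w'<w$ is non-zero. As $h$ has degree one in $Y$, it is therefore reduced.

By class field theory \cite[1.3.4]{Weil}, we have $\chi(x)=\chi_0(x)\xi^{\deg x}$ with $\chi_0$ of finite order. By purity $\xi$ is algebraic and all its conjugates have modulus $1$, so $\xi^{-\deg x}$ is a trace function. A vertical translation of $s$ multiplies every $a_{w'}(x)$ by $\xi^{-\deg x}$. The resulting polynomial is still reduced, and its ghost $1\pm\chi_0(x)y$ is finite. Case (b) applies, and this proves Theorem \ref{t3}.\hfill$\Box$

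\end{document}
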